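\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Theorem 1.1 (restated)}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\title{Subspace Invariance Can Nearly Double $\AC$ Depth:\\
The Exponent $1/(2d-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\subset V$ be linear subspaces of $\B^n$, and let $m$ be the least
Hamming weight in $U^\bot\setminus V^\bot$. Rossman proved that a
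syntactically $U$-invariant depth $d+1$ formula that is non-constant on $V$
has size at least $2^{d(m^{1/d}-1)}$. He asked whether this bound, or at
least $2^{\Omega(m^{1/d})}$, holds when only the function computed is
$U$-invariant. We show that the exponent $1/d$ itself fails, at every depth
from $3$ on. For each $d\ge2$ there are subspaces for which the indicator
function of $V\setminus U$ has depth $d+1$ formulas of size
$2^{m^{1/(2d-1)+o(1)}}$. With an arbitrarily small loss in the exponent,
one can take $n$ polynomial in $m$. It follows that $U$-invariant formulas
can be superpolynomially larger than unrestricted ones: there are functions
of polynomial size at depth $d+1$ whose $U$-invariant formulas first reach
polynomial size at depth exactly $2d$. We also obtain linear sources that
are $(\log s)^{2d-o(1)}$-wise indistinguishable and yet are distinguished
by depth $d+1$ formulas of size $s$, where parity gives only
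$(\log s)^d$. The weakest bound that Rossman proposed,
$2^{m^{\Omega(1/d)}}$, remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vector $u\in\B^n$ acts on an $\AC$ formula by negating the variables in
its support. Given a linear subspace $U$, there are then two senses in which
a formula can respect $U$. It is \emph{$U$-invariant} if each $u\in U$ maps
it to the identical formula, and \emph{semantically $U$-invariant} if each
$u\in U$ maps it to an equivalent one. Lower bounds are much easier to prove
under the first condition. They are a guide to unrestricted complexity only
to the extent that the two conditions cost about the same.

For subspaces $U\subset V$ of $\B^n$, write
\[
  m(U,V)=\min\{|x| : x\in U^\bot\setminus V^\bot\}.
\]
Rossman \cite[Theorem 1.1]{Ros} showed that every $U$-invariant depth $d+1$
formula that is non-constant on $V$ has size at least
\begin{equation}\label{eq:rossman}
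  2^{d(m^{1/d}-1)},\qquad m=m(U,V).
\end{equation}
There are two reasons to expect a similar bound under semantic invariance.
At depth $2$, the same bound does hold \cite[Lemma 4.1]{Ros}. When $V=\B^n$
and $U$ has codimension $1$, the function is a parity of $m$ variables (or
its negation), and H{\aa}stad's theorem \cite{Has} gives
$2^{\Omega(m^{1/d})}$.

The first open question in \cite[\S5.3]{Ros} is whether semantically
invariant formulas always obey \eqref{eq:rossman} or, failing that, a bound
$2^{\Omega(m^{1/d})}$ or $2^{m^{\Omega(1/d)}}$. The last is how large a gap,
if any, separates invariant from unrestricted complexity.

\subsection{Invariant versus unrestricted formulas}

Our main result is that unrestricted formulas of depth $d+1$ can do what
\eqref{eq:rossman} allows invariant formulas to do only at depth $2d$.

\begin{thm}\label{thm:main}
Fix $d\ge2$.
\begin{enumerate}
\item[(a)] There are subspaces $U\subset V\subseteq\B^n$, with $U$ of
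codimension $1$ in $V$ and $m=m(U,V)$ arbitrarily large, such that the
indicator function of $V\setminus U$ has a depth $d+1$ formula of leafsize
\[
  2^{O(m^{1/(2d-1)}\log^{3/2}m)}.
\]
\item[(b)] For every fixed $\delta>0$, there are such subspaces with
$n\le m^{O(1)}$ and with leafsize at most $2^{m^{1/(2d-1)+\delta}}$.
\end{enumerate}
\end{thm}

These formulas are correct on all of $\B^n$. Since $V\setminus U$ is a coset
of $U$, they are semantically $U$-invariant and non-constant on $V$. At
depth $3$, for instance, they have size $2^{m^{1/3+o(1)}}$, while invariant
formulas need $2^{\Omega(\sqrt m)}$. This rules out the first two of the
three proposed bounds. It does not decide the third, which we discuss in
\S\ref{sec:remarks}.

At polynomial size, the theorem gives a separation in which the invariant
depth is determined exactly.

\begin{cor}\label{cor:depth}
Fix $d\ge2$. For infinitely many $n$ there are a subspace $U\subseteq\B^n$
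and a $U$-invariant function $f:\B^n\to\B$ with the following properties.
\begin{enumerate}
\item[(a)] $f$ has formulas of depth $d+1$ and leafsize $n^{O(1)}$.
\item[(b)] For $1\le j\le2d-2$, the $U$-invariant depth $j+1$ formulas for
$f$ have size at least $2^{(\log n)^{(2d-1)/j-o(1)}}=n^{\omega(1)}$.
\item[(c)] $f$ has $U$-invariant formulas of depth $2d$ and leafsize
$n^{O(1)}$.
\end{enumerate}
\end{cor}

\subsection{Bounded indistinguishability}

Two distributions on $\B^n$ are \emph{$K$-wise indistinguishable} if they
have the same marginal on every set of $K$ coordinates. Braverman \cite{Bra}
proved that polylogarithmic $K$ fools $\AC$ when one of the distributions is
uniform. Bogdanov, Ishai, Viola and Williamson \cite{BIVW} showed that, in
general, a single OR gate can distinguish with $K=\Omega(\sqrt n)$.

Bogdanov, Dinesh, Filmus, Ishai, Kaplan and Srinivasan \cite{BDF} raised the
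intermediate case of \emph{linear sources}, that is, uniform distributions
on affine subspaces. They proved that polylogarithmic $K$ then fools
decision trees and narrow DNFs. In the other direction, the standard example
is parity, which lets depth $d+1$ formulas of size $s$ distinguish linear
sources with $K=\Theta((\log s)^d)$. We improve on this almost
quadratically, starting with DNFs.

\begin{thm}\label{thm:sources}
Fix $d\ge1$. For infinitely many $s$ there are two cosets of a subspace
whose uniform distributions are $K$-wise indistinguishable, where
\[
  K=\Omega\big((\log s)^{2d}/(\log\log s)^{3d}\big),
\]
and are distinguished with advantage $1-o(1)$ by a depth $d+1$ formula of
leafsize at most $s$.
\end{thm}

\subsection{The construction}

Think of a vector in $V$ as a linear sharing of a secret bit, which tells
whether the vector lies in $U$. In the usual DNF for parity, every term
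determines the secret. We build a DNF of width about $t$ that decodes the
secret with high probability, although the variables of any $t$ terms
together are independent of it. The terms correspond to paths in a tree of
height $t$. To learn the secret, one must read a set of paths that branches
at every level, and this takes $t+1$ paths. We then encode the data on each
path so that fewer than about $t$ of its bits reveal nothing. A linear
reconstruction therefore reads about $t^2$ bits. This quadratic saving is
repeated at each alternation of a formula.

The tree is the new ingredient. The other tools are familiar. The test along
one edge detects that a map has small image, in the spirit of Goldwasser and
Sipser \cite{GS}. The encoding is a ramp secret sharing scheme from random
nested codes, as in \cite{CCG}. Errors are removed by random translations,
following Lautemann \cite{Lau}, and the promise that the input lies in $V$
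is removed with Tseitin constraints \cite{Tse}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We treat $\B^n$ as a
vector space over $\mathbb F_2$, with addition $\oplus$, inner product
$\sq{\cdot,\cdot}$ and Hamming weight $|\cdot|$. The parameter $d$ is fixed,
and implicit constants may depend on it.

\subsection{Formulas}

Formulas have unbounded fan-in AND and OR gates, with unordered children and
with literals at the leaves. \emph{Leafsize} counts leaves. The
\emph{size} in \eqref{eq:rossman} counts bottom gates, so it is at most the
leafsize. We freely merge adjacent gates of the same type and insert gates
of fan-in $1$. Neither operation increases leafsize, and the second makes a
formula layered, as required in \cite{Ros}.

We write $[X_i=c]$ for the literal that is true when $X_i=c$, and $\neg F$
for the negation of $F$ obtained by De Morgan's laws. For $u\in\B^n$, the
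\emph{translate} $F^u$ is obtained by negating the variables in the support
of $u$, so that $F^u(x)=F(x\oplus u)$. The notation $F(S)\equiv b$ means
that $F$ has value $b$ throughout the set $S$.

\subsection{Schemes}

A \emph{scheme} of \emph{length} $n$ is a pair $\cS=(V,\lambda)$, where $V$
is a subspace of $\B^n$ and $\lambda:V\to\B$ is a nonzero linear map. Let
$V_b=\lambda^{-1}(b)$. A vector $\alpha\in\B^n$ \emph{represents} $\lambda$
if $\sq{\alpha,x}=\lambda(x)$ for all $x\in V$. The \emph{weight} of $\cS$
is the least Hamming weight of such a vector, which equals $m(V_0,V)$. A
formula $F$ \emph{computes} $\cS$ if $F(x)=\lambda(x)$ for all $x\in V$.

By linear duality, for each $I\subseteq[n]$ exactly one of the following
holds: some vector supported in $I$ represents $\lambda$, or some
$x\in V_1$ vanishes on $I$. In the second case, translation by $x$ shows
that the uniform distributions on $V_0$ and $V_1$ have the same marginal on
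$I$. So for a scheme of weight $m$, these distributions are $(m-1)$-wise
indistinguishable.

We use two elementary schemes. The \emph{parity scheme} $\cP_n$ has
$V=\B^n$ and $\lambda(x)=x_1\oplus\dots\oplus x_n$; its weight is $n$. The
\emph{repetition scheme} $\cR_n$ has $V=\{0^n,1^n\}$ and $\lambda(x)=x_1$;
its weight is $1$.

Let $\cS=(V,\lambda)$ and $\cS'=(V',\lambda')$ have lengths $n$ and $n'$.
The \emph{outer word} of $y=(y_1,\dots,y_n)\in(V')^n$ is
$x=(\lambda'(y_1),\dots,\lambda'(y_n))$. The \emph{composition}
$\cS\circ\cS'$ is the scheme of length $nn'$ that consists of all $y$ whose
outer word $x$ lies in $V$, with the map $y\mapsto\lambda(x)$. To sample a
uniform element of value $b$, choose $x$ uniformly in $V_b$ and then choose
the blocks $y_i\in V'_{x_i}$ uniformly and independently. We put
$\cS^0=\cR_1$ and $\cS^{j+1}=\cS\circ\cS^j$.

\subsection{Decoders}

We need DNFs that remain sound when some of their literals are misread. Fix
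\[
  \eta=2^{-10}.
\]
A DNF \emph{accepts $x$ with wildcards $E\subseteq[n]$} if it has a term in
which every literal that is false at $x$ has its index in $E$.

\begin{defi}\label{def:decoder}
A \emph{$(w,\eps)$-decoder} for a scheme $(V,\lambda)$ is a pair of DNFs
$D_0,D_1$, each with at most $2^w$ terms of at most $w$ literals, such that
the following hold for both $b\in\B$.
\begin{enumerate}
\item[(D1)] $D_b(V_b)\equiv1$.
\item[(D2)] Let $x$ be uniform in $V_{1-b}$, and let $E$ contain each index
independently with probability $\eta$. Then $D_b$ accepts $x$ with wildcards
$E$ with probability at most $\eps$.
\end{enumerate}
\end{defi}

Acceptance is monotone in $E$. The bound in (D2) therefore holds whenever,
conditioned on $x$, the indices enter $E$ independently with probabilities
at most $\eta$. In particular it holds for $E=\emptyset$.

\section{Linear-algebraic lemmas}\label{sec:linear}

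We first record how weights and decoders behave under composition.

\begin{lem}\label{la:compose}
Let $\cS$ and $\cS'$ be schemes of weights $m$ and $m'$.
\begin{enumerate}
\item[(a)] $\cS\circ\cS'$ has weight $mm'$.
\item[(b)] If $\cS$ has a $(w,\eps)$-decoder and $\cS'$ has a
$(w',\eta)$-decoder, then $\cS\circ\cS'$ has a $(2ww',\eps)$-decoder.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $(\alpha_1,\dots,\alpha_n)$ represents the composed map.
This map vanishes on $(V'_0)^n$, so each $\alpha_i$ is orthogonal to $V'_0$.
Hence $\sq{\alpha_i,\cdot}=c_i\lambda'$ on $V'$ for some bit $c_i$. Every
element of $V$ occurs as an outer word, so $(c_1,\dots,c_n)$ represents
$\lambda$. Thus $c_i=1$ for at least $m$ indices, and each of these has
$|\alpha_i|\ge m'$. Conversely, the tensor product of vectors representing
$\lambda$ and $\lambda'$ represents the composed map.

(b) Let $D_0,D_1$ and $D'_0,D'_1$ be the two decoders. In $D_b$, replace
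each literal $[X_i=c]$ by $D'_c(y_i)$ and expand into a DNF. There are at
most $2^w(2^{w'})^w\le2^{2ww'}$ terms, each with at most $ww'$ literals, and
(D1) is clear.

For (D2), let $x$ be the outer word of $y$, let $E_i$ be the set of
wildcards in block $i$, and put
\[
  E=\{i : D'_{1-x_i}\text{ accepts $y_i$ with wildcards }E_i\}.
\]
Given $x$, the indices enter $E$ independently, with probabilities at most
$\eta$. If the expanded DNF accepts $y$ with its wildcards, then $D_b$
accepts $x$ with wildcards $E$. The latter has probability at most $\eps$.
\end{proof}

The next lemma provides an encoding that both detects errors and hides its
message from small sets of coordinates.

\begin{lem}\label{la:code}
For every $k\ge1$ there is a linear map
$\Enc:\B^k\times\B^{6k}\to\B^{16k}$ such that
\begin{enumerate}
\item[(a)] $|\Enc(z,r)|>k$ whenever $(z,r)\ne0$;
\item[(b)] for every $z$ and every set $I$ of at most $k$ coordinates, there
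is an $r$ for which $\Enc(z,r)$ vanishes on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Enc(z,r)=Gz\oplus Hr$, where $G$ and $H$ are uniformly random
matrices. At most $(16\mathrm e)^k<44^k$ vectors in $\B^{16k}$ have weight
at most $k$. So (a) fails with probability at most
$2^{7k}44^k2^{-16k}=(44/512)^k$. Property (b) holds if every $k$ rows of $H$
are linearly independent, which fails with probability at most
$44^k2^{-6k}=(44/64)^k$. The two probabilities sum to less than $1$.
\end{proof}

The last lemma turns a formula that is correct on $V$ into a semantically
invariant one, without changing the weight or the depth.

\begin{lem}\label{la:total}
Let $(V,\lambda)$ be a scheme of length $n\ge2$ and weight $m$, computed by
a formula of depth $d+1\ge3$ and leafsize $s$. Then there is a scheme
$(V',\lambda')$ of length $n^{O(1)}$ and weight $m$ such that
\begin{enumerate}
\item[(a)] the indicator function of $V'$ has a $V'$-invariant CNF of
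leafsize $n^{O(1)}$;
\item[(b)] the indicator function of $V'_1$ has a depth $d+1$ formula of
leafsize $s\cdot n^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the hypercube graph of dimension $p=\lceil\log n\rceil$, and
identify $[n]$ with a subset of its vertices. We use the edge-isoperimetric
inequality \cite{Har}: at least $|T|$ edges leave any set $T$ that contains
at most half of the vertices.

Fix a basis of $V^\bot$. For each basis vector $h$ and each edge $e$ of $Q$,
introduce a variable $y^h_e$. Let $V'$ be the space of solutions $(x,y)$ of
the equations
\begin{equation}\label{eq:tseitin}
  \bigoplus_{e\ni v}y^h_e=h_vx_v,
\end{equation}
one for each $h$ and each vertex $v$. The right side is read as $0$ when
$v\notin[n]$. Since $Q$ is connected, the equations belonging to $h$ can be
solved for $y^h$ exactly when $\sq{h,x}=0$. Hence $(x,y)\mapsto x$ maps $V'$
onto $V$. Define $\lambda'(x,y)=\lambda(x)$.

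The new scheme clearly has weight at most $m$. For the reverse inequality,
suppose that $(\alpha,(\beta^h)_h)$ represents $\lambda'$. Take $x=0$, let
one $y^h$ be any element of the cycle space of $Q$, and set all other
variables to $0$. This gives an element of $V'_0$. So $\beta^h$ is
orthogonal to the cycle space, which means that it is the edge boundary of a
vertex set $T_h$. We may take $T_h$ to contain at most half of the vertices,
and then $|T_h|\le|\beta^h|$. Summing \eqref{eq:tseitin} over $T_h$ shows
that, on $V'$,
\[
  \sq{\beta^h,y^h}=\bigoplus_{v\in T_h\cap[n]}h_vx_v .
\]
Thus $\lambda$ is represented by a vector of weight at most
$|\alpha|+\sum_h|\beta^h|$, and this quantity is at least $m$.

Each equation \eqref{eq:tseitin} has at most $p+1$ variables. Express it by
one clause for each violating assignment. An element of $V'$ has even weight
on the variables of the equation, so it permutes these clauses. Taking all
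the clauses together proves (a).

For (b), conjoin this CNF with the given formula, whose gates we may assume
to alternate. If the output gate is an AND, add the clauses to it. If it is
an OR, add the clauses to each AND gate immediately below it. As $d+1\ge3$,
the depth does not increase.
\end{proof}

\section{The tree scheme}\label{sec:tree}

We now construct a scheme whose weight is nearly the square of the width of
its decoder.

\begin{prop}\label{prop:tree}
Let $t\ge2$, $\ell=\lceil\log t\rceil+11$ and $k=t\ell$. There is a scheme
$\cT_t$ that has length at most $2^{16k}$, weight between $tk$ and $32tk$,
and a $(16k,\eta)$-decoder.
\end{prop}

\begin{proof}
Let $\Sigma=\B\times\B^\ell$. A \emph{path} is a string
\[
  \pi=((b_1,c_1),\dots,(b_t,c_t))\in\Sigma^t,
\]
and $\pi_{<i}$ denotes its prefix of length $i-1$. A \emph{seed} consists of
\begin{itemize}
\item bits $a_1,\dots,a_t$,
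\item a vector $\rho_\sigma\in\B^\ell$ for each string $\sigma$ over
$\Sigma$ of length less than $t$,
\item a vector $r_\pi\in\B^{6k}$ for each path $\pi$.
\end{itemize}
Given a seed, define for each path $\pi$
\[
  z_{\pi,i}=\rho_{\pi_{<i}}\oplus a_ic_i,\qquad
  z_\pi=(z_{\pi,1},\dots,z_{\pi,t})\in\B^k,\qquad
  x_\pi=\Enc(z_\pi,r_\pi),
\]
where $\Enc$ is the map of Lemma \ref{la:code}. The vectors $c_i$ are
constants determined by $\pi$, so $x=(x_\pi)_\pi$ is a linear function of
the seed. Let $V$ be the image of this function, and put
\[
  \lambda(x)=a_1\oplus\dots\oplus a_t .
\]
The length is $16k\cdot2^{t(\ell+1)}\le16k\cdot2^{2k}\le2^{16k}$.

To see that $\lambda$ is well defined, take two paths $\pi,\pi'$ with
$\pi_{<i}=\pi'_{<i}$ and $c_i\ne c'_i$. Then
$z_{\pi,i}\oplus z_{\pi',i}=a_i(c_i\oplus c'_i)$. Since $\Enc$ is injective,
$a_i$ is a linear function of the $32k$ bits of $x_\pi$ and $x_{\pi'}$. So
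$\cT_t=(V,\lambda)$ is a scheme of weight at most $32tk$.

\medskip\noindent\emph{Lower bound on the weight.}
Let $I$ be a set of at most $tk$ coordinates. We find an element of $V_1$
that vanishes on $I$. Call a path $\pi$ \emph{heavy} if $I$ contains more
than $k$ coordinates of the block $x_\pi$. There are at most $t$ heavy
paths.

There is a level $i\in[t]$ at which the heavy paths do not branch, meaning
that heavy paths with the same first $i-1$ symbols have the same $i$th
symbol. Otherwise the number of distinct prefixes of heavy paths would
increase at each of the $t$ levels, starting from $1$, and there would be at
least $t+1$ heavy paths.

Set $a_i=1$, and $a_j=0$ for $j\ne i$. For each heavy path $\pi$, set
$\rho_{\pi_{<i}}$ equal to the vector $c_i$ of $\pi$. This is consistent by
the choice of $i$. Set every other $\rho_\sigma$ to $0$. Now $z_\pi=0$ for
each heavy $\pi$, and we take $r_\pi=0$ to get $x_\pi=0$. For each remaining
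path, Lemma \ref{la:code}(b) supplies an $r_\pi$ for which $x_\pi$ vanishes
on $I$. The resulting vector $x$ vanishes on $I$ and has $\lambda(x)=1$.

\medskip\noindent\emph{The decoder.}
Let $\tau_\pi=((b_i\oplus1)c_i)_{i\in[t]}\in\B^k$, and say that $\pi$
\emph{passes} if $z_\pi=\tau_\pi$. Equivalently, for every $i\in[t]$,
\begin{equation}\label{eq:pass}
  \rho_{\pi_{<i}}=
  \begin{cases}
    c_i&\text{if }b_i=a_i,\\
    0&\text{if }b_i\ne a_i.
  \end{cases}
\end{equation}
The DNF $D_b$ has one term for each path $\pi$ with
$b_1\oplus\dots\oplus b_t=b$ and each $r\in\B^{6k}$. This term states that
$x_\pi=\Enc(\tau_\pi,r)$. There are at most $2^{2k+6k}=2^{8k}$ terms, each
with $16k$ literals.

Define the \emph{canonical path} $\pi^*$ of a seed recursively, by taking
its $i$th symbol to be $(a_i,\rho_{\pi^*_{<i}})$. By \eqref{eq:pass} it
passes, and its bits $b_i$ sum to $\lambda(x)$. This proves (D1).

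For (D2), take a uniform seed subject to $a_1\oplus\dots\oplus a_t=1-b$.
Then $x$ is uniform in $V_{1-b}$. Call the seed \emph{good} if
$\rho_{\pi^*_{<i}}\ne0$ for all $i\in[t]$. The prefix $\pi^*_{<i}$ depends
only on $a$ and on vectors $\rho_\sigma$ at earlier levels. Each
$\rho_{\pi^*_{<i}}$ is therefore uniform, and the seed fails to be good with
probability at most $t2^{-\ell}\le2^{-11}$.

For a good seed, $\pi^*$ is the only path that passes. Indeed, if a passing
path agrees with $\pi^*$ before level $i$, then \eqref{eq:pass} forces
$b_i=a_i$ and $c_i=\rho_{\pi^*_{<i}}$. In particular, no path used in $D_b$
passes. By Lemma \ref{la:code}(a), every term of $D_b$ then has more than
$k$ literals that are false at $x$. The probability that the wildcards cover
all false literals of some term is at most
$2^{8k}\eta^k=2^{-2k}\le2^{-11}$. The total error is at most
$2^{-10}=\eta$.
\end{proof}

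Composition lets us enlarge this scheme and reduce its error.

\begin{cor}\label{cor:base}
Let $d,q\ge1$ and $t\ge2$, and let $k$ be as in Proposition
\ref{prop:tree}. Put
\[
  W=(32k)^q,\qquad L=\lceil\log(dW)\rceil,\qquad w=2LW .
\]
The scheme $\cS=\cR_L\circ\cT_t^{\,q}$ has length $N\le L2^{16kq}\le2^w$ and
weight $\mu$ with $(tk)^q\le\mu\le(32tk)^q$. It has a $(w,\eps)$-decoder
with $\eps\le\eta/(dw^2)$.
\end{cor}

\begin{proof}
The single terms $\bigwedge_{i\le L}[X_i=b]$, for $b\in\B$, form an
$(L,\eta^L)$-decoder for $\cR_L$. In particular, $\cT_t^0=\cR_1$ has a
$(1,\eta)$-decoder. By Lemma \ref{la:compose}(b) and induction,
$\cT_t^{\,q}$ has a $(W,\eta)$-decoder, and so $\cS$ has a
$(w,\eta^L)$-decoder. Since $L\ge10$,
\[
  dw^2=4L^2dW^2\le2^{3L}\le\eta^{1-L}.
\]
The weight is given by Lemma \ref{la:compose}(a). Lengths multiply under
composition, and $16kq\le W$, which gives the bound on $N$.
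\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section, $\cS$ is a scheme of length $N$ and weight $\mu$ with a
$(w,\eps)$-decoder $D_0,D_1$, where
\begin{equation}\label{eq:params}
  N\le2^w,\qquad \eps\le\eta/(dw^2).
\end{equation}
Let $V^{(j)}_b$ denote the set of elements of value $b$ in $\cS^j$.

We first decode $\cS^j$ with small two-sided error, spending one layer of
gates on each factor.

\begin{lem}\label{la:approx}
For all $j\ge0$ and $b\in\B$, there is a depth $j+1$ formula $A_{j,b}$ with
output gate OR and leafsize at most $(w2^w)^j$ such that
\[
  \Pr_{y\in V^{(j)}_{1-b}}[A_{j,b}(y)=1]\le\eps,\qquad
  \Pr_{y\in V^{(j)}_b}[A_{j,b}(y)=0]\le w\eps .
\]
\end{lem}

\begin{proof}
Let $A_{0,b}$ be the OR of the single literal $[X_1=b]$. To obtain
$A_{j+1,b}$, replace each literal $[X_i=c]$ of $D_b$ by
$\neg A_{j,1-c}(y_i)$. The substituted formulas have output gate AND, which
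merges with the terms of $D_b$. The result has depth $j+2$ and leafsize at
most $(w2^w)^{j+1}$.

Let $y$ be uniform in $V^{(j+1)}_b$, and condition on its outer word $x$. By
(D1), some term of $D_b$ is true at $x$. Each of its at most $w$ literals
has been replaced by a formula $\neg A_{j,1-x_i}(y_i)$, which is false with
probability at most $\eps$. This gives the second bound.

Now let $y$ be uniform in $V^{(j+1)}_{1-b}$, with outer word $x$, and put
$E=\{i:A_{j,x_i}(y_i)=0\}$. Given $x$, the indices enter $E$ independently,
with probabilities at most $w\eps\le\eta$. A literal that is false at $x$
has a true replacement exactly when its index lies in $E$. So
$A_{j+1,b}(y)=1$ implies that $D_b$ accepts $x$ with wildcards $E$. The
first bound follows from (D2).
\end{proof}

Removing the errors afterwards would take extra layers and weaken the
exponent. Instead, we remove the errors on one side within the layer that
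decodes the last factor.

\begin{lem}\label{la:onesided}
Let $d\ge2$ and $b\in\B$. There is a depth $d$ formula $B_b$ with output
gate AND and leafsize $2^{O(w)}$ such that
\[
  B_b\big(V^{(d-1)}_{1-b}\big)\equiv0,\qquad
  \Pr_{y\in V^{(d-1)}_b}[B_b(y)=1]\ge\tfrac12 .
\]
\end{lem}

\begin{proof}
Recall that $\cS^{d-1}=\cS\circ\cS^{d-2}$. Let $J=dw+5$, and choose
$u_1,\dots,u_J\in V^{(d-2)}_0$ uniformly and independently. Define a random
formula $C$ by taking the CNF $\neg D_{1-b}$ and replacing each literal
$[X_i=c]$ by
\[
  \bigvee_{j=1}^{J}A_{d-2,c}(y_i\oplus u_j).
\]
This OR gate and the output gates of the translates of $A_{d-2,c}$ merge
with the clauses. So $C$ has depth $d$, output gate AND and leafsize
$2^{O(w)}$.

Fix an element $y$ of $\cS^{d-1}$, with outer word $x$. For each $i$, the
vectors $y_i\oplus u_1,\dots,y_i\oplus u_J$ are independent and uniform in
$V^{(d-2)}_{x_i}$. By Lemma \ref{la:approx}, a literal that is false at $x$
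has a true replacement with probability at most $J\eps$. A literal that is
true at $x$ has a false replacement with probability at most
$(w\eps)^J\le2^{-J}$. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $y\in V^{(d-1)}_{1-b}$, then by (D1) some clause of
$\neg D_{1-b}$ is false at $x$. Hence $\Pr[C(y)=1]\le wJ\eps\le\frac12$, by
\eqref{eq:params}.
\item[(ii)] If $D_{1-b}(x)=0$, then every clause contains one of the $N$
literals that are true at $x$. Hence $\Pr[C(y)=0]\le N2^{-J}$.
\end{enumerate}

Let $B_b$ be the AND of $M=N^{d-1}+2$ independent copies of $C$. It has
depth $d$ and leafsize $2^{O(w)}$. The scheme $\cS^{d-1}$ has at most
$2^{M-2}$ elements. By (i), the probability that $B_b$ accepts any element
of $V^{(d-1)}_{1-b}$ is at most $\frac14$. By (ii) and (D2), the expected
fraction of $V^{(d-1)}_b$ that it rejects is at most
\[
  \eps+MN2^{-J}\le\eps+3\cdot2^{dw-J}\le\tfrac14 .
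\]
By Markov's inequality, this fraction exceeds $\frac12$ with probability at
most $\frac12$. So some outcome has both required properties.
\end{proof}

One more layer removes the remaining errors and gains a further factor $w$
in the weight.

\begin{lem}\label{la:exact}
Let $d\ge2$. The scheme $\cP_w\circ\cS^{d-1}$ has length $wN^{d-1}$ and
weight $w\mu^{d-1}$, and it is computed by a depth $d+1$ formula of leafsize
$2^{O(w)}$.
\end{lem}

\begin{proof}
The weight is given by Lemma \ref{la:compose}(a). Write $(V,\lambda)$ for
the scheme and $n=wN^{d-1}$ for its length. Consider the depth $d$ formula
\[
  G(y_1,\dots,y_w)=B_1(y_1)\wedge B_0(y_2)\wedge\dots\wedge B_0(y_w).
\]
If $y\in V$ and $G(y)=1$, then the outer word of $y$ is $(1,0,\dots,0)$.
Therefore $G(V_0)\equiv0$. Moreover, $G$ accepts at least a
$2^{1-w}\cdot2^{-w}\ge4^{-w}$ fraction of $V_1$.

Let $F$ be the OR of $4^wn$ translates $G^u$, for independent uniform
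$u\in V_0$. Then $F(V_0)\equiv0$ always. A fixed $y\in V_1$ is rejected with
probability at most $(1-4^{-w})^{4^wn}\le\mathrm e^{-n}$. Since
$|V_1|\le2^n$, some choice of translates gives $F(V_1)\equiv1$.
\end{proof}

It remains to choose the parameters.

\begin{restated}
Fix $d\ge2$. There are subspaces $U\subset V\subseteq\B^n$, with $U$ of
codimension $1$ in $V$ and $m=m(U,V)$ arbitrarily large, for which the
indicator function of $V\setminus U$ has depth $d+1$ formulas of leafsize
$2^{O(m^{1/(2d-1)}\log^{3/2}m)}$. For each fixed $\delta>0$, one can instead
have $n\le m^{O(1)}$ and leafsize at most $2^{m^{1/(2d-1)+\delta}}$.
\end{restated}

\begin{proof}
Take $\cS$ from Corollary \ref{cor:base}, so that \eqref{eq:params} holds.
Apply Lemma \ref{la:exact} and then Lemma \ref{la:total}. Let $V$ be the
space of the resulting scheme and $U$ the kernel of its linear map. We have
\[
  m=w\mu^{d-1},\qquad n\le(wN^{d-1})^{O(1)},
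\]
and the indicator function of $V\setminus U$ has a depth $d+1$ formula of
leafsize $2^{O(w)}$.

For part (a), let $q=1$ and $t\to\infty$. Then $k=\Theta(t\log t)$ and
$w=\Theta(t\log^2t)$, so
\begin{equation}\label{eq:mw}
  \mu=\Theta(tk)=\Theta\Big(\frac{w^2}{\log^3w}\Big),\qquad
  m=\Theta\Big(\frac{w^{2d-1}}{(\log w)^{3(d-1)}}\Big).
\end{equation}
As $3(d-1)/(2d-1)<3/2$, this gives $w=O(m^{1/(2d-1)}\log^{3/2}m)$.

For part (b), we may assume $\delta\le1$. Fix $t$ so large that
$tk\ge(32k)^{2-\delta}$, and let $q\to\infty$. Then $\mu\ge W^{2-\delta}$,
and hence $m\ge W^{2d-1-\delta(d-1)}$. We also have $w=O(W\log W)$ and
\[
  \frac1{2d-1-\delta(d-1)}\le\frac1{2d-1}+\frac\delta2 .
\]
So the leafsize is at most $2^{m^{1/(2d-1)+\delta}}$ for large $q$. Finally,
$w$ and $N$ are $2^{O(q)}$ while $m\ge2^q$, and thus $n\le m^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
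Take the subspaces from part (a), whose ambient dimension is $2^{O(w)}$.
Append $2^w$ unconstrained coordinates to both $U$ and $V$. This leaves $m$
unchanged and makes $\log n=\Theta(w)$. Let $f$ be the indicator function of
$V\setminus U$. Statement (a) is then immediate. By \eqref{eq:mw} we have
$m=(\log n)^{2d-1-o(1)}$, so (b) follows from \eqref{eq:rossman}.

For (c), choose $\alpha\in U^\bot\setminus V^\bot$ of weight $m$. By
\cite[Proposition 2.1]{Ros}, the parity of $m$ variables has a depth $2d$
formula with output gate AND and leafsize at most
$m2^{(2d-1)m^{1/(2d-1)}}$ that is invariant under all even-weight vectors.
This leafsize is $n^{O(1)}$ by \eqref{eq:mw}. Place the formula on the
support of $\alpha$, where every element of $U$ has even weight. Adding the
clauses of Lemma \ref{la:total}(a) to its output gate gives a $U$-invariant
formula for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sources}]
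Take $\cS$ from Corollary \ref{cor:base} with $q=1$ and $t\to\infty$, and
put $s=(w2^w)^d$. The scheme $\cS^d$ has weight $\mu^d$, so the uniform
distributions on $V^{(d)}_0$ and $V^{(d)}_1$ are $(\mu^d-1)$-wise
indistinguishable. Here $\mu=\Theta(w^2/\log^3w)$ and $\log s=\Theta(w)$. By
Lemma \ref{la:approx}, the formula $A_{d,1}$ distinguishes them with
advantage at least $1-(w+1)\eps=1-o(1)$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Semantic invariance and promise problems}

Lemma \ref{la:total} applies to every scheme. It shows that, from depth $3$
on, semantic invariance is no stronger a hypothesis than being correct on
$V$. Suppose that a depth $d+1\ge3$ formula of leafsize $s$ computes a
scheme of weight $m\ge2$. Deleting the coordinates that the formula does not
read leaves a scheme of length at most $s$ and weight at least $m$. The
lemma then yields subspaces $U'\subset V'$ with $m(U',V')\ge m$, and a depth
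$d+1$ formula of leafsize $s^{O(1)}$ that is semantically $U'$-invariant and
non-constant on $V'$.

A $2^{m^{\Omega(1/d)}}$ bound under semantic invariance would therefore
apply to every linear function on every subspace. This is the exact version
of the problem on linear sources in \cite{BDF}. A positive solution to that
problem is shown there to imply that inner product has no small $\AC$
circuits over parity gates. That consequence has recently been announced by
way of matrix rigidity \cite{Rig}. We do not know how to derive from it a
bound for a prescribed pair $U\subset V$.

\subsection{Linear and nonlinear protocols}

By the Karchmer--Wigderson correspondence \cite{KW}, Theorem \ref{thm:main}
gives a $(d+1)$-round protocol that, given $x\in V\setminus U$ and $y\in U$,
finds a coordinate where they differ using $m^{1/(2d-1)+o(1)}$ bits. Rossman
\cite[\S5.2]{Ros} notes that finding a nonzero coordinate of $x\oplus y$
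with $j$ rounds of linear queries takes $j(m^{1/j}-1)$ queries. This is
polynomially more for every $j\le2d-2$. For parity, by contrast, the best
known strategies in the related games of Karde\c{s} and Rossman \cite{KR}
are affine. Gaps of a different kind between communication and linear
queries, for partial XOR functions, were found by Podolskii and Sluch
\cite{PS}.

\subsection{Open questions}

\begin{itemize}
\item Does the bound $2^{m^{\Omega(1/d)}}$ hold under semantic invariance?
If so, is $1/(2d-1)$ the right exponent? It is at $d=1$. The first open case
is a lower bound of $2^{m^{1/3-o(1)}}$ at depth $3$.
\item Does every scheme with a $(w,\eta)$-decoder have weight $O(w^2)$? Our
argument would turn a single such scheme of weight greater than $4w^2$ into
a smaller exponent at every depth $d+1\ge3$.
\item Can $n$ be linear in $m$ in Theorem \ref{thm:main}(b)?
\item Is there a $U$-invariant function in $\AC$ that has no polynomial-size
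$U$-invariant formulas of any constant depth?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BDF}
A.~Bogdanov, K.~Dinesh, Y.~Filmus, Y.~Ishai, A.~Kaplan and A.~Srinivasan.
Bounded indistinguishability for simple sources. In \emph{ITCS}, 2022.

\bibitem{BIVW}
A.~Bogdanov, Y.~Ishai, E.~Viola and C.~Williamson.
Bounded indistinguishability and the complexity of recovering secrets.
In \emph{CRYPTO}, 2016.

\bibitem{Bra}
M.~Braverman. Polylogarithmic independence fools $\AC$ circuits.
\emph{J.\ ACM} 57(5), 2010.

\bibitem{CCG}
H.~Chen, R.~Cramer, S.~Goldwasser, R.~de Haan and V.~Vaikuntanathan.
Secure computation from random error correcting codes.
In \emph{EUROCRYPT}, 2007.

\bibitem{GS}
S.~Goldwasser and M.~Sipser.
Private coins versus public coins in interactive proof systems.
In \emph{STOC}, 1986.

\bibitem{Har}
L.~H.~Harper. Optimal assignments of numbers to vertices.
\emph{J.\ SIAM} 12(1), 1964.

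\bibitem{Has}
J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits.
In \emph{STOC}, 1986.

\bibitem{KW}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM J.\ Discrete Math.} 3(2), 1990.

\bibitem{KR}
G.~Karde\c{s} and B.~Rossman.
On top-down and local lower bounds for $\AC$ circuits.
arXiv:2609.01759, 2026.

\bibitem{Lau}
C.~Lautemann. BPP and the polynomial hierarchy.
\emph{Inform.\ Process.\ Lett.} 17(4), 1983.

\bibitem{PS}
V.~V.~Podolskii and D.~Sluch.
One-way communication complexity of partial XOR functions.
arXiv:2310.20606, 2023.

\bibitem{Ros}
B.~Rossman. Subspace-invariant $\AC$ formulas.
\emph{Log.\ Methods Comput.\ Sci.} 15(3), 2019. arXiv:1806.04831.

\bibitem{Rig}
Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$
via Walsh--Hadamard rigidity. Preprint, arXiv:2612.21418, 2026.

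\bibitem{Tse}
G.~S.~Tseitin. On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic,
Part II}, 1968.

\end{thebibliography}

\end{document}
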